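\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\arabic{section}.\Alph{subsection}}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corl}[equation]{Corollary}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{prob}[equation]{Open Problem}

\newcommand{\LOCAL}{\textsf{LOCAL}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Dv}{\mathcal{D}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\KL}{\operatorname{KL}}
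\newcommand{\dev}{\operatorname{dev}}
\newcommand{\Ball}{\operatorname{Ball}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Preprocessing, the Lov\'asz Local Lemma,\\ and the Chang--Pettie Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chang and Pettie conjectured that on graphs of bounded degree, the Lov\'asz Local Lemma with a polynomial criterion can be solved by a randomized distributed algorithm in $O(\log\log n)$ rounds. We prove this bound in the Supported \LOCAL{} model, where the network is known in advance but the instance is not. In fact, the vertices of every bounded degree graph can be labeled once, with a constant number of bits each, so that every instance on every $n$-vertex subgraph can be solved in $O(\log\log n)$ randomized rounds and in $O(\log n)$ deterministic rounds. Both bounds are optimal, and they extend to all locally checkable problems of sublogarithmic randomized complexity. The main tool is a deterministic distributed counterpart of the bounded differences inequality. The conjecture without preprocessing remains open.
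\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{Lov\'asz Local Lemma} (LLL) \cite{EL} says that a family of unlikely events can be avoided simultaneously if each of them depends on few of the others. Its hypothesis is local, so one may ask whether an assignment avoiding the events can also be found locally. The standard setting for this question is Linial's \LOCAL{} model \cite{Linial}. The vertices of a graph exchange messages of any length with their neighbors in synchronous rounds, and each vertex eventually outputs its part of the solution. Only the number of rounds is counted.

The question is central because the LLL is a complete problem. Chang and Pettie \cite{CP} showed that on graphs of bounded degree, every locally checkable problem with an $o(\log n)$-round randomized algorithm reduces in constant time to the LLL with a \emph{polynomial criterion} $p\Delta^{c}<1$. Here $p$ bounds the probabilities of the events, $\Delta$ bounds the dependency degree, and $c$ is an arbitrary constant. The LLL requires $\Omega(\log\log n)$ rounds \cite{BFH}, and Chang and Pettie conjectured that $O(\log\log n)$ rounds suffice for some $c$. The best upper bound in the literature is $\widetilde O(\log^3\log n)$ \cite{FG,RG,GG,GHMN}.

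In this paper we determine the complexity of the LLL when the network may be preprocessed. In the \emph{Supported} \LOCAL{} model of Schmid and Suomela \cite{SS}, a graph $\Gamma$ is fixed and known to all vertices, and the instance is then revealed on an arbitrary subgraph of $\Gamma$. The known lower bounds for the LLL survive in this model \cite{BKK,BBBO}. We match them, and we need only a constant number of bits of information about $\Gamma$ at each vertex.

\begin{theo}[see Theorem~\ref{theo:main}]\label{theo:intro}
For each $\Delta\geq 2$, the vertices of every graph $\Gamma$ of maximum degree at most $\Delta$ can be given $O(1)$-bit labels with the following property. Using the labels, every LLL instance with $8p\Delta^9<1$ on an $n$-vertex subgraph of $\Gamma$ can be solved in $O(\log\log n)$ randomized rounds and in $O(\log n)$ deterministic rounds.
\end{theo}

The same bounds follow for every locally checkable problem of randomized complexity $o(\log n)$ (Corollary~\ref{corl:LCL}). We do not know how to dispense with the labels, so the Chang--Pettie conjecture in the plain \LOCAL{} model is not settled here. Theorem~\ref{theo:intro} does show that it cannot be refuted by any argument that remains valid on a known network of bounded degree.

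The usual way to exploit a known network is to decompose it into clusters in advance. That does not suffice here, because the clusters may need diameter of order $\log n$. A randomized algorithm quickly breaks the instance into components of size $O(\log n)$, but these components are not known beforehand, and each must be solved in time logarithmic in \emph{its own} size. We therefore need one labeling that serves all subgraphs of all sizes. The proof has two parts.

\begin{enumerate}[label=(\Alph*)]
\item Given functions of $S$ bits each, with bounded differences and bounded overlap, we find in $O(\log n)$ rounds an assignment on which none of them exceeds its mean by more than $S^{0.96}$. (See Theorem~\ref{theo:bal}.)
\item The LLL reduces to a constant number of such problems. Each of them lowers the volume growth of the unsolved part of the instance by a fixed power. (See Lemma~\ref{lemma:growth}.)
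\end{enumerate}

We state our results precisely in \S\ref{sec:defs} and give their consequences in \S\ref{sec:appl}. Part (B) is carried out in \S\ref{sec:reduction}, and part (A) in \S\ref{sec:bal}.

\section{Main definitions and results}\label{sec:defs}

\subsection{Distributed algorithms with preprocessing}

For a graph $G$, let $N_G[v]$ be the closed neighborhood of $v$, and let $\Ball_G(v,r)$ be the set of vertices at distance at most $r$ from $v$. The graph $G^r$ joins distinct vertices at distance at most $r$. Logarithms are natural unless a base is shown. We often use the standard fact that in a graph of maximum degree at most $d$, each vertex lies in at most $(ed)^k$ connected sets of size $k$.

In a \LOCAL{} algorithm on $G$, the vertices have distinct identifiers and know an upper bound $n$ on $|V(G)|$. A randomized algorithm must succeed with probability at least $1-1/n$.

\begin{defn}[Preprocessing]\label{defn:pre}
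Fix $\Delta$. A problem can be solved in $T(n)$ rounds \emph{with preprocessing} if there are a finite set $\Sigma$ and a \LOCAL{} algorithm such that every finite or countable graph $\Gamma$ of maximum degree at most $\Delta$ has a labeling $V(\Gamma)\to\Sigma$ with the following property. For every $n$, every subgraph $G\subseteq\Gamma$ with at most $n$ vertices, and every instance on $G$, the algorithm solves the instance in $T(n)$ rounds of communication in $G$, provided each vertex is told its label.
\end{defn}

The labeling does not depend on $n$, on $G$, or on the instance. In the Supported \LOCAL{} model the vertices know $\Gamma$ and can all compute the same labeling, so an upper bound with preprocessing is also an upper bound in that model. Finitely many labelings can be merged into one. In particular, for any constant $r$, we may assume that the labels include a greedy proper coloring of $\Gamma^r$.

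\subsection{The Lov\'asz Local Lemma}

An \emph{LLL instance} on $G$ consists of independent random variables with finite ranges and an event $A_v$ for each $v\in V(G)$. Each event is determined by a specified finite set of variables, and events at distinct nonadjacent vertices share no variables. A vertex $v$ knows $A_v$ and the distributions of its variables. It must output values for these variables that avoid $A_v$ and agree with the outputs of its neighbors. We write $p$ for an upper bound on the probabilities $\P[A_v]$.

\begin{theo}[The LLL with preprocessing]\label{theo:main}
Fix $\Delta\geq2$. On graphs of maximum degree at most $\Delta$, LLL instances with $8p\Delta^9<1$ can be solved with preprocessing
\begin{enumerate}[label=\textup{(\roman*)}]
\item by a deterministic algorithm in $O(\log n)$ rounds, and
\item by a randomized algorithm in $O(\log\log n)$ rounds.
\end{enumerate}
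The number of labels and the implicit constants depend only on $\Delta$.
\end{theo}

The proof uses two known algorithms. We run both with a constant in place of $n$.

\begin{theo}[\cite{FG,RG}, with the analysis in \cite{GHMN}]\label{theo:FG}
For fixed $\Delta\geq2$, LLL instances of maximum degree at most $\Delta$ with $8p\Delta^9<1$ can be solved by a randomized \LOCAL{} algorithm in $(\log\log n)^{O(1)}$ rounds.
\end{theo}

\begin{theo}[\cite{MT,GHK,RG}]\label{theo:RG}
There is an absolute integer constant $c_0\geq1$ such that, for all large $n$, LLL instances of maximum degree at most $d$ with $4p(d+1)\leq1$ and identifiers in $\{1,\ldots,n\}$ can be solved by a deterministic \LOCAL{} algorithm in $(\log n)^{c_0}$ rounds.
\end{theo}

The criterion $8p\Delta^9<1$ enters our argument only through Theorem~\ref{theo:FG}.

\subsection{Balancing functions with bounded differences}

\begin{defn}[Systems]
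An \emph{$S$-system} on a graph $\Gamma$ consists of a finite set $X\subseteq V(\Gamma)$ of \emph{variables} and a finite family of \emph{constraints}, subject to the following conditions.
\begin{itemize}
\item Each constraint $B$ has a \emph{scope}, also denoted by $B$. It is a nonempty subset of $X$ of size at most $S$ that forms a clique in $\Gamma$.
\item Each constraint $B$ has a function $F_B\colon\{\pm1\}^B\to\Z$ that changes by at most $2$ when one coordinate is flipped.
\item Each variable lies in the scopes of at most $S$ constraints.
\end{itemize}
Algorithms for an $S$-system communicate in its variable--constraint incidence graph.
\end{defn}

Under a uniformly random assignment, $F_B$ is typically within $O(\sqrt S)$ of its mean $\E F_B$. Our main technical result gives a weaker bound for all constraints at once, deterministically.

\begin{theo}[Balancing Theorem]\label{theo:bal}
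Let $s$ be a sufficiently large integer and let $S=s^{20}$. There are a finite set $\Sigma$, a constant $C$, and a deterministic \LOCAL{} algorithm such that every finite or countable graph $\Gamma$ of maximum degree at most $2^S$ has a labeling $V(\Gamma)\to\Sigma$ with the following property. Consider any $S$-system on $\Gamma$, and let $N\geq2$ be a known bound on the sizes of the components of its incidence graph. Given the labels of the variables, the algorithm finds in $C\log N$ rounds an assignment $z\in\{\pm1\}^X$ such that
\[
F_B(z)\leq \E F_B+S^{0.96}\qquad\text{for every constraint }B.
\]
\end{theo}

We have not tried to optimize any of the constants.

\subsection{Comparison with prior work}

\begin{table}[ht]
\caption{The LLL with a polynomial criterion on graphs of bounded degree.}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
& Deterministic & Randomized\\\hline\hline
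Lower bound \cite{BFH,CKP} & $\Omega(\log n)$ & $\Omega(\log\log n)$\\\hline
Lower bound, Supported \LOCAL{} \cite{BKK,BBBO} & $\Omega(\log n)$ & $\Omega(\log\log n)$\\\hline
General graphs \cite{FG,RG,GG,GHMN} & $\widetilde O(\log^3 n)$ & $\widetilde O(\log^3\log n)$\\\hline
Tree-structured instances \cite{CHLPU} & $O(\log n)$ & $O(\log\log n)$\\\hline
General graphs, preprocessing (this paper) & $O(\log n)$ & $O(\log\log n)$\\\hline
\end{tabular}
\end{table}

Table~\ref{table} lists the known bounds. Flin, Ghaffari, Halld\'orsson, Maus, and Nolin \cite{FGHMN} recently extended the $(\log\log n)^{O(1)}$ bound to unbounded degrees. In the Supported \LOCAL{} model, Foerster, Hirvonen, Schmid, and Suomela \cite{FHSS} showed that locally checkable problems of \emph{deterministic} complexity $o(\log n)$ can be solved in constant time. Corollary~\ref{corl:LCL} is the corresponding result for randomized complexity $o(\log n)$. We are not aware of an earlier randomized bound for the LLL in that model better than the one inherited from \LOCAL{}.

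Several ingredients of our proof are borrowed. Turning an algorithm into an LLL instance with better parameters is the bootstrapping method of Chang and Pettie \cite{CP} and Fischer and Ghaffari \cite{FG}. We use it in the form given by Bernshteyn \cite[\S4.C]{Ber}. The freezing procedure in \S\ref{subsec:freeze} goes back to Beck \cite{Beck}; see also \cite{FG,GHMN}. Moving a fractional assignment toward a corner of the cube in small steps is standard in discrepancy theory \cite{Bansal,LM}, as is steering such a walk by a regularized maximum \cite{PV}. Kathuria \cite{Kat} obtains discrepancy bounds of LLL type from a sequential walk guided by a potential. Finally, the union bound in Lemma~\ref{lemma:tables}, over instances described by $O(1)$ bits per vertex, is in the spirit of the ID graph method of Brandt, Grunau, and Rozho\v{n} \cite{BGR}.

That union bound is the only essential use of preprocessing. It fails for an unknown network, whose description takes $\Theta(\log n)$ bits per vertex.

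\begin{prob}
Does Theorem~\ref{theo:bal} hold if the labeling is only assumed to be a proper coloring of a fixed power of $\Gamma$? By \S\ref{sec:reduction}, this would imply the Chang--Pettie conjecture in the \LOCAL{} model.
\end{prob}

\section{Applications}\label{sec:appl}

\subsection{Locally checkable problems}

A \emph{locally checkable labeling problem} (LCL) \cite{NS} has finite sets of input and output labels, and an output is correct if it is correct on every ball of some fixed radius. We consider LCLs on classes of bounded degree inputs that are closed under taking induced subgraphs and adding isolated vertices.

\begin{corl}\label{corl:LCL}
Every LCL of randomized \LOCAL{} complexity $o(\log n)$ can be solved with preprocessing in $O(\log\log n)$ randomized rounds and in $O(\log n)$ deterministic rounds.
\end{corl}

\begin{proof}
For each $m$ there are finitely many $m$-vertex inputs, so we may assume that the algorithm uses finitely many random bits per vertex. Lemma~\ref{lemma:boot} reduces the problem in constant time to an LLL instance with $p=1/m$ on a subgraph of $\Gamma^{2R}$, where $R=o(\log m)$. The maximum degree of $\Gamma^{2R}$ is $m^{o(1)}$, so Theorem~\ref{theo:main} applies when $m$ is a large constant.
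\end{proof}

Examples include $k$-SAT and $2$-coloring of $k$-uniform hypergraphs when each clause or edge meets at most $2^{k/10}$ others and $k$ is a large constant.

\subsection{Optimality}

\begin{corl}
For some fixed $\Delta$, the Supported \LOCAL{} complexity of the LLL with $8p\Delta^9<1$, on $n$-vertex support graphs of maximum degree at most $\Delta$, is $\Theta(\log n)$ for deterministic algorithms and $\Theta(\log\log n)$ for randomized ones.
\end{corl}

\begin{proof}
The upper bounds are Theorem~\ref{theo:main}. Sinkless orientation on support graphs of bounded degree requires $\Omega(\log n)$ deterministic rounds \cite{BKK}, and hence $\Omega(\log\log n)$ randomized rounds \cite[Theorem~1.3]{BBBO}. It has an $O(\log\log n)$-round randomized \LOCAL{} algorithm \cite{GS}. So it reduces to such LLL instances in constant time, as in the preceding proof.
\end{proof}

\section{Using the Balancing Theorem}\label{sec:reduction}

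In this section we derive Theorem~\ref{theo:main} from Theorem~\ref{theo:bal}.

\subsection{Bootstrapping}

A \emph{vertex instance} on $G$ has one independent random variable $X_v$, with an arbitrary range, for each vertex $v$, and events $A_v$ determined by $(X_u)_{u\in N_G[v]}$.

\begin{lemma}[{\cite{CP}, \cite[\S4.C]{Ber}}]\label{lemma:boot}
Let $\Pi$ be an LCL or the problem in Theorem~\ref{theo:main}, and let $r$ be the radius needed to check a solution. Suppose that $\Pi$ has a randomized algorithm with $T(n)=o(\log n)$ rounds. Let $m$ be a large constant and put $R=T(m)+r$. With preprocessing, an instance of $\Pi$ on $G$ reduces in $O(1)$ rounds to a vertex instance on $G^R$ with probabilities at most $1/m$.
\end{lemma}

\begin{proof}
For large $m$, the graph $\Gamma^{2R+2}$ has a proper $m$-coloring. Run the algorithm with $m$ in place of $n$, using the colors as identifiers. Let $X_v$ be the random bits of $v$, and let $A_v$ be the event that the output is incorrect at $v$. This event is determined within $\Ball_G(v,R)$. The instance induced on $\Ball_G(v,R+1)$, padded with isolated vertices, is a legal $m$-vertex input. Hence $\P[A_v]\leq1/m$.
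\end{proof}

Apply Lemma~\ref{lemma:boot} to the algorithm of Theorem~\ref{theo:FG}. Closed neighborhoods in $\Gamma^R$ have at most $D=\Delta^{R+1}$ vertices, and $\log^3D\leq\log m$ for large $m$. By padding the running time we may make $D$ as large as we like. From now on we write $\Gamma$ and $G$ for $\Gamma^R$ and $G^R$. It remains to solve vertex instances under the assumptions
\begin{equation}\label{eq:setting}
|N_\Gamma[v]|\leq D,\qquad \P[A_v]\leq p_0:=\exp(-\log^3D),\qquad D\text{ is a large constant}.
\end{equation}
Fix a proper coloring of $\Gamma^2$ with $D^2$ colors. No event depends on two vertices of the same color.

\begin{lemma}\label{lemma:bits}
In $O(1)$ rounds, each $X_v$ can be replaced by a function of $D^2$ fair bits so that all events have probability at most $2p_0$.
\end{lemma}

\begin{proof}
Put $b=D^2$. Give each vertex a list of $2^b$ independent samples of $X_v$. Let $P_v$ be the probability of $A_v$ when each variable is drawn uniformly from its list. Then $\E P_v\leq p_0$. Also, $P_v$ depends on at most $D2^b$ samples and changes by at most $2^{-b}$ when one of them changes. So its variance is at most $D2^{-b}$, and the event $A'_v=\{P_v>2p_0\}$ has probability at most $D2^{-b}p_0^{-2}<D^{-D}$.

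Now fix the lists one color class at a time. A vertex $v$ can choose its list so that the conditional probability of each $A'_u$, $u\in N_G[v]$, grows by a factor of at most $D$, because the sum of these factors has mean at most $D$. In the end every $A'_v$ has conditional probability less than $1$, so it does not occur.
\end{proof}

\subsection{Freezing}\label{subsec:freeze}

Suppose some of the bits have been fixed. We say that this partial assignment has \emph{level} $p$ if every event has conditional probability at most $p$. Let $U$ be the set of vertices that still have an unfixed bit. The \emph{residual graph} is $H=G^2[U]$.

Given a partial assignment of level $p$ and proposed values $z$ for all unfixed bits, the \emph{freezing procedure} goes through the color classes in order. Call a vertex $u$ \emph{dangerous} if the current conditional probability of $A_u$ exceeds $D^{20}p$. On its turn, a vertex $v\in U$ fixes its bits to their proposed values one at a time, for as long as $N_G[v]$ contains no dangerous vertex. A dangerous vertex stays dangerous, since no further bit of its event is fixed. Let $U'$ and $H'$ be the resulting residual set and graph.

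A \emph{skeleton} is a nonempty set $I\subseteq V(G)$ that is independent in $G^2$ and connected in $G^8$. Each vertex lies in at most $(eD^8)^k$ skeletons of size $k$.

\begin{lemma}\label{lemma:freeze}
The freezing procedure has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The new partial assignment has level $2D^{20}p$.
\item Whether $u$ becomes dangerous depends only on the proposed bits of vertices within $H$-distance $D^2$ of $N_G[u]\cap U$.
\item If $z$ is uniformly random and $I$ is independent in $G^2$, then all vertices of $I$ become dangerous with probability at most $D^{-20|I|}$.
\item If $Z\subseteq U'$ is nonempty and connected in $H'$, then $N_G[Z]$ contains a skeleton of at least $|Z|/D^3$ vertices, all of them dangerous.
\end{enumerate}
\end{lemma}

\begin{proof}
Fixing one bit at most doubles a conditional probability, which gives (i). Part (ii) follows by induction on the color.

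For (iii), the events $A_u$, $u\in I$, depend on disjoint sets of bits. So the product of their conditional probabilities is a martingale as the bits are fixed. It starts at a value of at most $p^{|I|}$, and it ends above $(D^{20}p)^{|I|}$ if all of $I$ is dangerous.

For (iv), every vertex of $Z$ has a dangerous vertex in its closed neighborhood. Let $I$ be a maximal $G^2$-independent set of dangerous vertices in $N_G[Z]$. Every vertex of $Z$ is within distance $3$ of $I$. Hence $|Z|\leq D^3|I|$, and $I$ is connected in $G^8$.
\end{proof}

\subsection{Reducing the growth}

Put $\rho=D^{4c_0}$, with $c_0$ from Theorem~\ref{theo:RG}. We say that $H$ has \emph{volume} $W$ if each of its balls of radius $\rho$ has at most $W$ vertices.

\begin{lemma}\label{lemma:growth}
Fix a constant $W\geq\exp(D^3)$. Suppose that $H$ has volume $W$ and that its components have at most $N$ vertices, where $N\geq2$. With preprocessing, we can find in $O(\log N)$ deterministic rounds proposed values $z$ for which $H'$ has volume $W^{0.97}$.
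\end{lemma}

\begin{proof}
Let $d_z(I)$ be the number of dangerous vertices in $I$ after freezing with proposals $z$. For $v\in U$ define
\[
F_v(z)=\max_I\bigl(2d_z(I)-|I|\bigr),
\]
where $I$ ranges over the empty set and the skeletons contained in $N_G[\Ball_H(v,\rho)]$. By Lemma~\ref{lemma:freeze}(iv),
\begin{equation}\label{eq:ball}
|\Ball_{H'}(v,\rho)|\leq D^3F_v(z)\qquad\text{for all }v\in U'.
\end{equation}

Let $z$ be uniformly random and let $I$ be a skeleton. Expanding the product and using Lemma~\ref{lemma:freeze}(iii) gives
\[
\E\,D^{10(2d_z(I)-|I|)}\leq D^{-10|I|}\,\E\prod_{u\in I}\bigl(1+D^{20}\mathbf 1[u\text{ is dangerous}]\bigr)\leq(2D^{-10})^{|I|}.
\]
Therefore $\E\,D^{10F_v}\leq1+DW\sum_{k\geq1}(2eD^{-2})^k\leq W$. By Jensen's inequality, $\E F_v\leq\log W$.

Put $\lambda=D^{3D^2}$. By Lemma~\ref{lemma:freeze}(ii), $F_v$ depends only on the unfixed bits in $\Ball_H(v,\rho+D^2+1)$. We take these bits as its scope. There are at most $D^2\cdot W\cdot D^{2(D^2+1)}\leq\lambda W$ of them, and by symmetry each bit lies in at most $\lambda W$ scopes. Flipping one bit changes the status of at most $\lambda$ vertices, so it changes $\lfloor F_v/\lambda\rfloor$ by at most $2$.

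Choose an integer $s$ with $\lambda W\leq S=s^{20}\leq2\lambda W$. Form a graph on the bits of all vertices of $\Gamma$ by joining two bits whose vertices are within distance $4(\rho+D^2+1)$. This graph depends only on $\Gamma$, and its maximum degree is at most $\exp(D^{O(1)})\leq2^S$. The functions $\lfloor F_v/\lambda\rfloor$ form an $S$-system on it. The incidence graph has components of size $O(N)$, and one round in it can be simulated in $O(1)$ rounds in $G$. Theorem~\ref{theo:bal} yields $z$ such that, for all $v\in U$,
\[
D^3F_v(z)\leq D^3\bigl(\log W+\lambda(S^{0.96}+1)\bigr)\leq\lambda^3W^{0.96}\leq W^{0.97}.
\]
Together with \eqref{eq:ball}, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}

\begin{lemma}\label{lemma:finish}
Suppose a partial assignment has level $4D^{20}p_0$ and its residual graph has components of at most $N$ vertices, where $N\geq2$. With preprocessing, it can be extended to a solution in $O(\log N)$ deterministic rounds.
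\end{lemma}

\begin{proof}
Initially $H$ has volume $D^{2\rho}$. After $O(\log D)$ applications of Lemma~\ref{lemma:growth}, with a sequence of values of $W$ that depends only on $D$, it has volume $\exp(D^3)$. The level is then at most $\exp(O(\log^2D))\,p_0\leq D^{-3}$. In both of these estimates the implicit constant is absolute.

An event with no unfixed bits now has conditional probability $0$. The other events form an LLL instance on the graph $J$ in which $u$ and $u'$ are adjacent if $N_G[u]\cap N_G[u']$ meets $U$. This graph has maximum degree less than $D^2$. Each ball of radius $\rho$ in $J$ lies in the closed $G$-neighborhood of a ball of radius $\rho$ in $H$, so it has at most $m=\lceil D\exp(D^3)\rceil$ vertices. Using a coloring of $\Gamma^{2\rho}$ as a schedule, we greedily color $J^\rho$ with $m$ colors in $O(1)$ rounds.

Run the algorithm of Theorem~\ref{theo:RG} on $J$ with $m$ in place of $n$ and with these colors as identifiers. It takes $T\leq(\log m)^{c_0}\leq\rho/2-2$ rounds. Every ball of radius $T+2$ in $J$ is a legal input with at most $m$ vertices and distinct identifiers. Hence the output is correct at the center of every such ball.
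\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By Lemmas~\ref{lemma:boot} and~\ref{lemma:bits}, we may work in the setting \eqref{eq:setting} with fair bits, where the empty assignment has level $2p_0$. Part (i) is Lemma~\ref{lemma:finish} with $N=n$.

For (ii), first run the freezing procedure once with uniformly random proposals. By Lemma~\ref{lemma:freeze}(iii), the probability that some skeleton of size at least $k$ is entirely dangerous is at most $n\sum_{j\geq k}(eD^{-12})^j$. This is less than $1/n$ for $k=\lceil\log n\rceil$. If there is no such skeleton, then by Lemma~\ref{lemma:freeze}(iv) all components of the residual graph have at most $N=D^3k$ vertices. Lemma~\ref{lemma:finish} completes the solution in $O(\log\log n)$ rounds.
\end{proof}

\section{Proof of the Balancing Theorem}\label{sec:bal}

\subsection{Proof outline}

We move a point $z\in[-1,1]^X$ from the origin toward a corner in a constant number of tiny steps. Each step takes $O(\log N)$ rounds and decreases a potential $\Phi$. The potential is a maximum over probability distributions $\pi$ on the constraints, and it bounds the value of every single constraint.

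The potential contains an entropy term. Because of it, a distribution $\pi$ that nearly attains the maximum is almost determined, near most variables, up to a scalar factor. Its local shape can be computed in $O(\log N)$ rounds (\S\ref{subsec:potential}). Once the shape is known, the method of conditional expectations controls all effects of a step except one. The exception is a correlation between the step and the slow variation of the scalar factor, which may not be visible within any constant radius.

This correlation is handled by the labels. We group the variables into blocks, and the labels offer each block a list of sign vectors. The slow variation is determined by the values of $\pi$ on a sparse sample (\S\ref{subsec:blocks}). It thus has few degrees of freedom, and for suitable labels few entries of the lists can be correlated with it (\S\ref{subsec:tables}). We locate and avoid those entries in \S\ref{subsec:choice}, and we estimate the change of the potential in \S\ref{subsec:analysis}.

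Throughout this section $s$ is large and
\[
S=s^{20},\qquad M=s^{15},\qquad K=S^{20},\qquad \theta=S^{-100}.
\]
Implicit constants in round counts may depend on $s$. All other implicit constants are absolute. The label of $x\in V(\Gamma)$ consists of its color in a proper coloring of $\Gamma^3$ and a \emph{table} $t_x\in\{\pm1\}^K$, which is chosen in Lemma~\ref{lemma:tables}.

We treat each component separately, so we assume that the incidence graph has at most $N$ nodes. Subtract $\E F_B$ from each $F_B$, and extend the result multilinearly to $[-1,1]^B$. Then $F_B(0)=0$, and all partial derivatives of $F_B$ of positive order are bounded by $1$ in absolute value on the cube. In particular, $|F_B|\leq S$.

\subsection{The potential}\label{subsec:potential}

The \emph{state} is a point $z\in(\theta\Z\cap[-1,1])^X$, initially $0$. A variable is \emph{settled} if $|z_x|=1$. A constraint is \emph{live} if it has more than $S/s$ unsettled variables. Within one step, $\B$ denotes the set of constraints that are live at the start of the step. All other constraints, and all variables that lie in no live constraint, are ignored during that step. Put
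\[
L_B(z)=F_B(z)+\frac1s\sum_{x\in B}(1-z_x^2).
\]
For a probability distribution $\pi$ on $\B$, let $\pi(x)=\sum_{B\ni x}\pi_B$, and let $\pi(Z)=\sum_{x\in Z}\pi(x)$ for $Z\subseteq X$. We call $\pi(Z)$ the \emph{mass} of $Z$. Note that $\pi(X)\leq S$. Define
\[
\Ent(\pi)=\sum_x\sum_{B\ni x}\pi_B\log\frac{\pi(x)}{\pi_B},\qquad
\Phi_\B(z)=\max_\pi\Bigl(\sum_B\pi_BL_B(z)+\frac1s\Ent(\pi)\Bigr).
\]
Since $0\leq\Ent(\pi)\leq S\log S$, we have
\begin{equation}\label{eq:sandwich}
\max_{B\in\B}L_B(z)\leq\Phi_\B(z)\leq\max_{B\in\B}L_B(z)+\frac Ss\log S.
\end{equation}

\begin{prop}[One step]\label{prop:step}
Suppose that $\B\neq\varnothing$. In $O(\log N)$ rounds we can compute $\sigma\in\{0,\pm1\}^X$, equal to zero on settled variables, such that $\Phi_\B(z+\theta\sigma)\leq\Phi_\B(z)-\theta^2$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{theo:bal} assuming Proposition~\ref{prop:step}]
By \eqref{eq:sandwich}, the potential is initially at most $\Phi_0=(S/s)(1+\log S)$. It is at least $-S$ while there is a live constraint. Removing constraints from $\B$ cannot increase it. So after $2S/\theta^2$ steps no constraint is live, and we then set all unsettled variables to $1$.

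At the first moment when $B$ is not live, we have $F_B(z)\leq L_B(z)\leq\Phi_0$. After that, at most $S/s$ variables of $B$ change, each by at most $2$. The final value of $F_B$ is therefore at most $(S/s)(3+\log S)\leq S^{0.96}$.
\end{proof}

The rest of the section proves Proposition~\ref{prop:step}. Write $\Phi=\Phi_\B(z)$ and $L_B=L_B(z)$. Suppose that each variable $x$ has a positive probability distribution $q_x$ on the constraints containing it. Put
\[
\Dv(\pi,q)=\sum_x\sum_{B\ni x}\pi_B\log\frac{\pi_B}{\pi(x)q_x(B)}\geq0,\qquad
L_B^q=L_B+\frac1s\sum_{x\in B}\log\frac1{q_x(B)}.
\]
Then
\begin{equation}\label{eq:duality}
\sum_B\pi_BL_B^q=\sum_B\pi_BL_B+\frac1s\Ent(\pi)+\frac1s\Dv(\pi,q).
\end{equation}

\begin{lemma}[Local weights]\label{lemma:weights}
In $O(\log N)$ rounds we can compute positive distributions $q_x$ with values in $2^{-S^2}\Z$ such that $L_B^q\leq\Phi+\theta^3$ for all $B\in\B$.
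\end{lemma}

\begin{proof}
Start with $\nu^0_B=1$ and iterate the local rule
\[
q^k_x(B)=\frac{\nu^k_B}{\sum_{B'\ni x}\nu^k_{B'}},\qquad
\nu^{k+1}_B=\nu^k_B\exp\Bigl(\frac sSL_B^{q^k}\Bigr).
\]
Let $Z_k=\sum_B\nu^k_B$. Fix $k$, and put $\nu=\nu^k/Z_k$ and $\pi=\nu^{k+1}/Z_{k+1}$. Let $\KL$ denote relative entropy. By \eqref{eq:duality},
\[
\log\frac{Z_{k+1}}{Z_k}+\KL(\pi\,\|\,\nu)=\frac sS\sum_B\pi_BL_B^{q^k}\leq\frac sS\Phi+\frac1S\Dv(\pi,q^k).
\]
The function $h(a,b)=a\log(a/b)-a+b$ is nonnegative, so
\[
\Dv(\pi,q^k)=\sum_x\Bigl(\sum_{B\ni x}h(\pi_B,\nu_B)-h(\pi(x),\nu(x))\Bigr)\leq S\sum_Bh(\pi_B,\nu_B)=S\KL(\pi\,\|\,\nu).
\]
Hence $Z_{k+1}\leq e^{s\Phi/S}Z_k$, and so $\nu^R_B\leq Ne^{Rs\Phi/S}$ for every $R$. Taking logarithms gives
\[
\frac1R\sum_{k<R}L_B^{q^k}\leq\Phi+\frac{S\log N}{sR}.
\]
Take $R=\lceil S\theta^{-3}\log N\rceil$ and let $q$ be the average of $q^0,\ldots,q^{R-1}$. By convexity, $L_B^q\leq\Phi+\theta^3/2$. This inequality forces $q_x(B)\geq e^{-4sS}$. So we can round each $q_x$ to a distribution with values in $2^{-S^2}\Z$ while changing each $L_B^q$ by less than $\theta^3/2$.
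\end{proof}

Fix this $q$. By \eqref{eq:duality}, Proposition~\ref{prop:step} will follow once we find $\sigma$ such that, for every $\pi$,
\begin{equation}\label{eq:goal}
\sum_B\pi_B\bigl(L_B(z+\theta\sigma)-L_B(z)\bigr)\leq\frac1s\Dv(\pi,q)-2\theta^2.
\end{equation}

\subsection{Blocks and patterns}\label{subsec:blocks}

Let $a_{xB}=\partial_xL_B(z)$, so that $|a_{xB}|\leq2$, and let $m_x=\sum_{B\ni x}q_x(B)a_{xB}$. An unsettled variable is \emph{forced} if $|m_x|\geq\theta S^2$, and \emph{free} otherwise. For forced $x$ we set $\sigma_x=-\operatorname{sign}m_x$.

The \emph{layers} of a constraint $B$ are the sets
\[
\{x\in B:2^{-i-1}<q_x(B)\leq2^{-i}\},\qquad i\in\Z,\quad 0\leq i\leq2\log_2S.
\]
If $x$ lies in a layer of $B$, then $q_x(B)>S^{-2}/2$. If $x\in B$ lies in no layer, then $q_x(B)\leq S^{-2}$. A layer with at least $M$ elements is a \emph{cell}. We write $B_c$ for the constraint to which a cell $c$ belongs, and we regard cells of different constraints as different.

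Choose a maximal family of pairwise disjoint sets, called \emph{blocks}, each consisting of $M$ free variables from a common cell. This can be done greedily in $O(1)$ rounds using the coloring of $\Gamma^3$. For a block $Q$, fix a cell containing it and let $B_Q$ be the constraint of that cell. Let $\widetilde Q$ be the union of all cells that meet $Q$. Distinct blocks $Q$ and $Q'$ are \emph{adjacent} if $\widetilde Q\cap\widetilde Q'\neq\varnothing$. Since $|\widetilde Q|\leq S^3$, each block is adjacent to at most $S^5$ others.

Let $x$ be a variable in a block. Let $\bar a_x$ be the $q_x$-weighted average of $a_{xB}$ over those $B$ in which $x$ lies in a cell. Put $b_{xB}=a_{xB}-\bar a_x$ for these $B$, and $b_{xB}=0$ for the other $B\ni x$. Then
\begin{equation}\label{eq:b}
|b_{xB}|\leq4,\qquad\sum_{B\ni x}q_x(B)b_{xB}=0,\qquad\sum_{B\ni x}q_x(B)b_{xB}^2\leq4.
\end{equation}

A \emph{sample} is a pair $(Y,u)$ with $Y\subseteq X$ and $u\in\R^Y$. For a cell $c$, let $\bar u(c)$ be the average of $u_y\sqrt{q_y(B_c)}$ over $y\in Y\cap c$, or $0$ if $Y\cap c=\varnothing$. For $x$ in a block $Q$ put
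\[
\psi_x=\sum_{c\ni x}b_{xB_c}\sqrt{q_x(B_c)}\,\bar u(c),\qquad
\varphi_x=\frac{\psi_x}{\sqrt{q_x(B_Q)}}.
\]
For fixed $Y$, these are linear forms in $u$.

\begin{defn}[Bad patterns]
An \emph{option} is a pair $(Q,j)$, where $Q$ is a block and $1\leq j\leq K$. It is \emph{aligned} with a sample if
\[
\Bigl|\sum_{x\in Q}t_x(j)\varphi_x\Bigr|>s^{-2}\sqrt M\,\Bigl(\sum_{x\in Q}\varphi_x^2\Bigr)^{1/2}.
\]
A \emph{pattern} is a nonempty set $P$ of options with distinct blocks. It is \emph{connected} if its set of blocks is connected under adjacency. It is \emph{$\ell$-bad} if all its options are aligned with one sample $(Y,u)$ satisfying $|Y|\leq\ell|P|$.
\end{defn}

Whether $(Q,j)$ is aligned with a sample depends only on the restriction of the sample to $\widetilde Q$. Different components of a pattern thus use disjoint parts of the sample. It follows that every $\ell$-bad pattern contains a connected $\ell$-bad pattern.

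\subsection{The tables}\label{subsec:tables}

\begin{lemma}[Tables]\label{lemma:tables}
There are tables $t_x\in\{\pm1\}^K$, $x\in V(\Gamma)$, with the following properties.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item\label{T1} If $U$ is a single vertex or a pair of adjacent vertices, then $\bigl|\sum_j\prod_{x\in U}t_x(j)\bigr|\leq S^{-5}K$.
\item\label{T2} Take any $S$-system on $\Gamma$, any state, any positive distributions $q_x$ with values in $2^{-S^2}\Z$, and any choice of blocks. For every set $\Q$ of these blocks, every family of pairwise disjoint connected $s^7$-bad patterns with blocks in $\Q$ has total size at most $S^7|\Q|$.
\end{enumerate}
\end{lemma}

Here patterns are disjoint as sets of options. They may use the same blocks.

\begin{proof}
Choose all entries independently and uniformly. First fix all the data in \ref{T2} and a pattern $P$ of size $k$. We claim that
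\begin{equation}\label{eq:badprob}
\P[P\text{ is $s^7$-bad}]\leq\exp(-s^{10}k).
\end{equation}
We may assume that the set $Y$ witnessing badness lies in the union of the sets $\widetilde Q$ over the blocks of $P$. This union has at most $kS^3$ elements, so there are at most $S^{3s^7k}$ choices for $Y$.

Fix $Y$ and consider the linear forms $S\varphi_x-i\varphi_y$ in $u$, where $x$ and $y$ lie in the same block of $P$ and $i$ is an integer with $|i|\leq S$. There are at most $kS^3$ of them. An arrangement of $m$ hyperplanes in dimension $d\leq m$ has at most $\sum_{i\leq d}2^i\binom mi\leq(2em/d)^d$ faces. Hence the forms take at most $S^{3s^7k}$ different sign vectors, with signs in $\{-,0,+\}$. Choose one representative $u$ for each sign vector.

For each block $Q$ of $P$, the sign vector determines whether $\varphi$ vanishes on $Q$. If it does not, the sign vector determines some $y\in Q$ that maximizes $|\varphi_y|$, and it determines every ratio $\varphi_x/\varphi_y$, $x\in Q$, to within $1/S$. The vector of these ratios has norm at least $1$. Since $M/S\leq1$ and $s^{-2}\sqrt M$ is large, an option aligned with $(Y,u)$ satisfies the alignment inequality for the representative of $u$ with $s^{-2}/2$ in place of $s^{-2}$. By Hoeffding's inequality, this has probability at most $2\exp(-s^{-4}M/8)$, independently for the $k$ blocks. So the probability in \eqref{eq:badprob} is at most $\bigl(2S^{6s^7}e^{-s^{11}/8}\bigr)^k$, which proves the claim.

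Let $\zeta$ be the largest total size of a family as in \ref{T2}. Disjoint patterns involve disjoint table entries, so they are bad independently. Summing over all families and using \eqref{eq:badprob}, we get
\[
\E\,e^\zeta\leq\prod_P\bigl(1+e^{(1-s^{10})|P|}\bigr)\leq\exp\Bigl(|\Q|\sum_{k\geq1}(eS^5K)^ke^{(1-s^{10})k}\Bigr)\leq e^{|\Q|},
\]
where $P$ ranges over the connected patterns with blocks in $\Q$.

It suffices to prove \ref{T2} for connected $\Q$. In that case the union $U$ of the blocks in $\Q$ is connected in $\Gamma^2$. The value of $\zeta$ is determined by the tables on $U$ and the following data for each $x\in U$:
\begin{itemize}
\item the block $Q$ containing $x$;
\item the scopes of the constraints $B\ni x$, and which of these constraints is $B_Q$;
\item the numbers $a_{xB}$ and $q_y(B)$ for $B\ni x$ and $y\in B$.
\end{itemize}
A neighbor of $x$ in $\Gamma$ is specified by $O(S)$ bits. Each $q_y(B)$ takes $O(S^2)$ bits. So does $a_{xB}$, because it is a bounded element of $s^{-1}2^{-S}\theta^S\Z$. For a given $U$, the data therefore have at most $\exp(S^5|U|)$ possible values.

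For a finite set $U$ that is connected in $\Gamma^2$, let $\mathcal E_U$ be the event that \ref{T1} fails for $U$ or that $\zeta>S^6|U|$ for some possible value of the data. This event depends only on the tables on $U$. Markov's and Hoeffding's inequalities give $\P[\mathcal E_U]\leq\exp(-S^5|U|)$.

Put $\eta_U=e^{-3S|U|}$. Since $\Gamma^2$ has maximum degree at most $4^S$, we have $\sum_{U\ni x}\eta_U\leq1/2$ for every $x$. Therefore
\[
\eta_U\prod_{U'\cap U\neq\varnothing}(1-\eta_{U'})\geq e^{-(3S+1)|U|}\geq\P[\mathcal E_U].
\]
This is the hypothesis of the general Local Lemma \cite[Lemma~5.1.1]{AS}. So any finitely many of the events $\mathcal E_U$ can be avoided, and by compactness all of them can. Since $S^6|U|\leq S^7|\Q|$, the resulting tables are as required.
\end{proof}

From now on these tables are fixed. Property \ref{T2} holds for all states, including those that the algorithm reaches by using the tables.

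\subsection{Choosing the options}\label{subsec:choice}

For a distribution $\pi$ on $\B$ and a block $Q$, put
\[
\dev(\pi)=\sum_x\sum_{B\ni x}|\pi_B-\pi(x)q_x(B)|,\qquad
\dev_Q(\pi)=\sum_{c\cap Q\neq\varnothing}\ \sum_{y\in c}|\pi_{B_c}-\pi(y)q_y(B_c)|.
\]
These are convex functions of $\pi$. A cell meets at most $S$ blocks, so $\sum_Q\dev_Q(\pi)\leq S\dev(\pi)$. Call $Q$ \emph{regular} for $\pi$ if $\dev_Q(\pi)<S^{-6}\pi(Q)$.

\begin{lemma}\label{lemma:regular}
If $Q$ is regular for $\pi$, then $|\pi(x)q_x(B_Q)-\pi_{B_Q}|\leq S^{-2}\pi_{B_Q}$ for all $x\in Q$, and
\[
\frac{\pi(Q)}{5M}\leq\pi(y)\leq\frac{5\pi(Q)}M\qquad\text{for all }y\in\widetilde Q.
\]
\end{lemma}

\begin{proof}
Put $w=\pi(Q)/M$, so that $\dev_Q(\pi)<S^{-5}w$. Suppose that a cell $c$ contains some $x\in Q$ with $\pi(x)\geq w/3$. Then $\pi_{B_c}\geq wS^{-2}/7$. Hence $|\pi(y)q_y(B_c)-\pi_{B_c}|\leq S^{-2}\pi_{B_c}$ for all $y\in c$. The numbers $q_y(B_c)$, $y\in c$, are within a factor $2$ of each other, so the numbers $\pi(y)$, $y\in c$, are within a factor $2.1$.

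This applies to the cell fixed for $Q$, because some $x\in Q$ has $\pi(x)\geq w$. We obtain the first assertion, and we see that $\pi(x)$ is within a factor $2.1$ of $w$ for all $x\in Q$. The argument then applies to every cell meeting $Q$, and $2.1^2<5$.
\end{proof}

A set $\M$ of options is a \emph{cover} for a set $\Q$ of blocks if it meets every $s^6$-bad pattern with blocks in $\Q$. Let $\M_Q$ be the set of options in $\M$ whose block is $Q$.

\begin{lemma}\label{lemma:minimax}
For every set $\Q$ of blocks, there is a random cover $\M$ such that for all $\pi$,
\[
\sum_{Q\in\Q}\pi(Q)\,\E|\M_Q|\leq\sum_{Q\in\Q}\bigl(2S^7\pi(Q)+KS^6\dev_Q(\pi)\bigr).
\]
\end{lemma}

\begin{proof}
The left side minus the right side is linear in the law of $\M$ and concave in $\pi$. By the minimax theorem, it is enough to find a suitable cover for each fixed $\pi$.

Put into $\M$ all options of the blocks that are not regular. Each such block contributes $K\pi(Q)\leq KS^6\dev_Q(\pi)$. Split the regular blocks into classes $\Q_i$ according to the value $i=\lfloor\log_2\pi(Q)\rfloor$. In each class, take a maximal family of pairwise disjoint connected $s^7$-bad patterns, and add all their options to $\M$. By \ref{T2}, the class $\Q_i$ contributes at most $2^{i+1}S^7|\Q_i|\leq2S^7\sum_{Q\in\Q_i}\pi(Q)$.

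Suppose that a pattern $P$ with blocks in $\Q$ avoids $\M$ and is $s^6$-bad, as witnessed by $(Y,u)$. All its blocks are regular. Let $P_i$ be the part of $P$ with blocks in $\Q_i$, and let $Y_i$ be the set of $y\in Y$ that lie in $\widetilde Q$ for some block $Q$ of $P_i$. By Lemma~\ref{lemma:regular}, each $y$ lies in at most six of the sets $Y_i$. So some nonempty $P_i$ satisfies $|Y_i|\leq6s^6|P_i|$. This $P_i$ contains a connected $s^7$-bad pattern, which contradicts maximality.
\end{proof}

\begin{lemma}\label{lemma:cover}
There is a random cover $\M$ for the set of all blocks such that the probabilities $\mu(Q,j)=\P[(Q,j)\in\M]$ can be computed deterministically in $O(\log N)$ rounds, and
\begin{equation}\label{eq:cover}
\frac1K\sum_Q\pi(Q)\sum_j\mu(Q,j)\leq2S^{-9}+S^7\dev(\pi)\qquad\text{for all }\pi.
\end{equation}
\end{lemma}

\begin{proof}
We use the random clustering of Linial and Saks \cite{LS} in the adjacency graph of the blocks. Put $\eta=S^{-11}$ and $R=\lceil\eta^{-1}\log(N/\eta)\rceil$. Each block independently draws a radius in $\{0,\ldots,R\}$ that is at least $k$ with probability $(1-\eta)^k$ for $0\leq k\leq R$. The \emph{center} of $Q$ is the block $Q'$ with the largest identifier among those whose distance to $Q$ is at most their radius. Let $\mathcal U$ be the set of blocks $Q$ for which this distance is strictly less than the radius of $Q'$.

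Adjacent blocks in $\mathcal U$ have the same center, since the center of each reaches the other. So any two blocks in a component of $\mathcal U$ are within distance $2R$. Comparing with untruncated radii, which are memoryless, gives
\[
\P[Q\notin\mathcal U]\leq\eta+N(1-\eta)^R\leq S^{-10}.
\]

Let $\M$ consist of all options of blocks outside $\mathcal U$, together with a random cover from Lemma~\ref{lemma:minimax} for each component of $\mathcal U$. The law of that cover is chosen by a fixed rule from the data within constant distance of the component. Every $s^6$-bad pattern contains a connected one, so $\M$ is a cover. The law of the component of $Q$ is determined by the ball of radius $3R+1$ around $Q$. Hence $Q$ can compute $\mu(Q,j)$ in $O(R)$ rounds, without drawing any random numbers. Finally, the left side of \eqref{eq:cover} is at most $(S^{-10}+2S^7/K)S+S^6\sum_Q\dev_Q(\pi)$.
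\end{proof}

An option is \emph{admissible} if $\mu(Q,j)\leq1/S$. A block is \emph{active} if at least $(1-S^{-5})K$ of its options are admissible. Let $A$ be the union of the active blocks. Each active block $Q$ will choose an admissible option $(Q,j)$ and set $\sigma_x=t_x(j)$ for $x\in Q$. Variables that are neither forced nor in $A$ get $\sigma_x=0$. For a cell $c$ put $\xi_c=\sum_{x\in c\cap A}b_{xB_c}\sigma_x$, and for $B\in\B$ put
\begin{equation}\label{eq:Lambda}
\Lambda_B=\frac1\theta\sum_{x\in B\cap A}m_x\sigma_x+\sum_{\{x,y\}\subseteq B\cap A}\partial_x\partial_yF_B(z)\,\sigma_x\sigma_y+s^2\sum_{c\,:\,B_c=B}\frac{\xi_c^2}{|c|}.
\end{equation}

\begin{lemma}\label{lemma:local}
In $O(1)$ rounds, the active blocks can choose admissible options so that for all $\pi$,
\[
\sum_B\pi_B\Lambda_B\leq s^3+S^7\dev(\pi).
\]
\end{lemma}

\begin{proof}
View $\Lambda_B$ as a multilinear polynomial of degree at most $2$ in the signs $\sigma_x$, $x\in A$. Its constant term is $O(s^2\log S)$. Since $|m_x|<\theta S^2$ on $A$, the absolute values of its other coefficients sum to at most $2S^3$. Suppose the blocks choose admissible options independently and uniformly. By \ref{T1}, every nonconstant monomial then has mean at most $3S^{-5}$ in absolute value. So $\E\Lambda_B\leq s^3$.

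Now let the blocks make their choices in the order of the colors of their first variables. Blocks that choose at the same time meet no common constraint. For $B$ meeting $Q$, let $\delta_{QB}$ be the change in the conditional expectation of $\Lambda_B$ caused by the choice of $Q$. It has mean zero over the admissible options of $Q$, and $|\delta_{QB}|\leq4S^3$. Fix some $x\in Q\cap B$ and put $\kappa_{QB}=q_x(B)/q_x(B_Q)\leq2S^2$. The block $Q$ chooses an admissible option with $\sum_B\kappa_{QB}\delta_{QB}\leq0$. Then
\[
\sum_B\pi_B\Lambda_B\leq s^3+\sum_{Q,B}\pi_B\delta_{QB}\leq s^3+4S^3\sum_{Q,B}|\pi_B-\kappa_{QB}\pi_{B_Q}|.
\]
Each term of the last sum is at most $|\pi_B-\pi(x)q_x(B)|+2S^2|\pi_{B_Q}-\pi(x)q_x(B_Q)|$. So that sum is at most $(1+2S^3)\dev(\pi)$.
\end{proof}

This completes the definition of $\sigma$. It was computed in $O(\log N)$ rounds.

\subsection{Proof of Proposition~\ref{prop:step}}\label{subsec:analysis}

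Fix $\pi$ and write $\Dv=\Dv(\pi,q)$. We must prove \eqref{eq:goal}. Its left side is at most $2\theta S$, so we may assume that $\Dv\leq3\theta sS$. Put
\[
f_B=\sqrt{\pi_B},\qquad g_x=\sqrt{\pi(x)},\qquad r_{xB}=f_B-g_x\sqrt{q_x(B)}.
\]
For probability vectors $\alpha$ and $\beta$ we have $\sum_i(\sqrt{\alpha_i}-\sqrt{\beta_i})^2\leq\KL(\alpha\,\|\,\beta)$. Applying this at each variable, and then the Cauchy--Schwarz inequality, gives
\begin{equation}\label{eq:close}
\sum_x\sum_{B\ni x}r_{xB}^2\leq\Dv,\qquad\dev(\pi)\leq2\sqrt{S\Dv}\leq S^{-48}.
\end{equation}
Let $Z$ be the set of forced variables. Let $\omega_x$ be the sum of $q_x(B)$ over those $B\ni x$ in which $x$ lies in no cell.

\begin{claim}\label{claim:mass}
We have $\sum_x\pi(x)\omega_x\leq S/s^4$ and $\pi(Z\cup A)\geq S/(2s)$.
\end{claim}

\begin{proof}
Consider any set of incidences $(x,B)$ that has fewer than $M$ members in each layer, and sum $\pi(x)q_x(B)$ over it. Incidences outside all layers contribute at most $S\cdot S^{-2}\pi(X)\leq1$. The others contribute at most $(2\log_2S+1)M+\dev(\pi)$. The total is at most $S/s^4$.

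Taking the incidences that lie in no cell gives the first bound. By maximality of the family of blocks, we may also take all incidences of free variables that lie in no block. So these variables have mass at most $S/s^4$. An inactive block has $\sum_j\mu(Q,j)\geq KS^{-6}$, so by \eqref{eq:cover} and \eqref{eq:close} the inactive blocks have total mass at most $1$. Finally, the unsettled variables have mass at least $S/s$, because every constraint in $\B$ is live.
\end{proof}

Put $T_x=g_x\sum_{B\ni x}a_{xB}\sqrt{q_x(B)}\,r_{xB}$ and $\Xi=\sum_c\pi_{B_c}\xi_c^2/|c|$. The Cauchy--Schwarz inequality alone gives $\sum_x|T_x|\leq2\sqrt{S\Dv}$. The next claim improves on this, and it is where we use admissibility.

\begin{claim}\label{claim:main}
We have $\bigl|\sum_{x\in A}\sigma_xT_x\bigr|=O\bigl(s^{-2}\sqrt{S\Dv}+\sqrt{\Xi\Dv}+\Dv\bigr)$.
\end{claim}

\begin{proof}
\emph{Step 1: replacing $a$ by $b$.} For $x\in A$ we have $|\bar a_x|\leq2$ and $(1-\omega_x)|\bar a_x|\leq|m_x|+2\omega_x$. Hence
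\[
\sum_{B\ni x}q_x(B)(a_{xB}-b_{xB})^2\leq4\omega_x+(1-\omega_x)\bar a_x^2\leq8\omega_x+2\theta S^2.
\]
By Claim~\ref{claim:mass} and the Cauchy--Schwarz inequality, replacing $a$ by $b$ in $T_x$ changes our sum by $O(s^{-2}\sqrt{S\Dv})$. It remains to bound
\[
T=\sum_c\sum_{x\in c\cap A}\sigma_xb_{xB_c}\,g_x\sqrt{q_x(B_c)}\,r_{xB_c}.
\]

\emph{Step 2: choosing a sample.} Put each variable into $Y$ independently with probability $s/M$, and let $u_y=g_y$ for $y\in Y$. Also draw the random cover $\M$ of Lemma~\ref{lemma:cover}. These objects are used only in the analysis, and $\sigma$ does not depend on them. Let $\hat r_c$ be the average of $r_{yB_c}$ over $y\in Y\cap c$, or $0$ if this set is empty. Put $\widehat\Dv=\sum_c|c|\hat r_c^2$.

By convexity, $\E\widehat\Dv\leq\Dv$. We also have $\E\pi(Y)\leq sS/M=s^6$. A cell misses $Y$ with probability at most $e^{-s}$, so the blocks that meet such a cell have expected mass at most $S^3e^{-s}\leq1$. By admissibility, the active blocks whose chosen option lies in $\M$ have expected mass at most $1$. By Markov's inequality we can fix $Y$ and $\M$ so that
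\begin{equation}\label{eq:sample}
\widehat\Dv\leq5\Dv,\qquad\pi(Y)\leq5s^6,
\end{equation}
and so that these two kinds of blocks have total mass at most $10$.

Write $r_{xB_c}=\hat r_c+(r_{xB_c}-\hat r_c)$ and split $T=T'+T''$ accordingly. Since $g_x\sqrt{q_x(B)}=f_B-r_{xB}$,
\[
|T'|=\Bigl|\sum_c\hat r_c\Bigl(f_{B_c}\xi_c-\sum_{x\in c\cap A}\sigma_xb_{xB_c}r_{xB_c}\Bigr)\Bigr|\leq\sqrt{\widehat\Dv\,\Xi}+4\sqrt{\widehat\Dv\,\Dv}=O\bigl(\sqrt{\Xi\Dv}+\Dv\bigr).
\]
The other part is $T''=\sum_{x\in A}\sigma_xg_x\chi_x$, where
\[
\chi_x=\sum_{c\ni x}b_{xB_c}\sqrt{q_x(B_c)}\,(r_{xB_c}-\hat r_c).
\]
By \eqref{eq:b}, we have $\sum_{x\in A}\chi_x^2\leq8(\Dv+\widehat\Dv)=O(\Dv)$. If a cell $c\ni x$ meets $Y$, then $r_{xB_c}-\hat r_c=\bar u(c)-g_x\sqrt{q_x(B_c)}$. So the middle identity in \eqref{eq:b} gives
\begin{equation}\label{eq:chi}
\chi_x=\psi_x\qquad\text{if every cell containing $x$ meets $Y$}.
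\end{equation}

\emph{Step 3: few blocks are aligned.} For $\tau>0$, let $P_\tau$ be the set of chosen options $(Q,j)\notin\M$ that are aligned with $(Y,u)$ and for which $Q$ is regular and $\pi(Q)>\tau$. Put $Y_\tau=\{y\in Y:5M\pi(y)>\tau\}$. By Lemma~\ref{lemma:regular}, these options remain aligned when the sample is restricted to $Y_\tau$. Since $\M$ is a cover, $P_\tau$ is not an $s^6$-bad pattern. Thus $|P_\tau|\leq s^{-6}|Y_\tau|$. Integrating over $\tau$ shows that the blocks appearing in the sets $P_\tau$ have total mass at most $5Ms^{-6}\pi(Y)\leq25M$.

Call an active block \emph{exceptional} if it is not regular, if it meets a cell that misses $Y$, or if its chosen option lies in $\M$ or is aligned with $(Y,u)$. The blocks that are not regular have total mass at most $S^7\dev(\pi)\leq1$. So the exceptional blocks have total mass at most $25M+11\leq S/s^4$. By the Cauchy--Schwarz inequality, they contribute $O(s^{-2}\sqrt{S\Dv})$ to $T''$.

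\emph{Step 4: the other blocks.} Let $Q$ be active and not exceptional. By \eqref{eq:chi} and Lemma~\ref{lemma:regular}, each $x\in Q$ satisfies $g_x\chi_x=(1+O(S^{-2}))f_{B_Q}\varphi_x$ and $g_x^2\leq5\pi(Q)/M$. The chosen option is not aligned, so
\[
\Bigl|\sum_{x\in Q}\sigma_xg_x\chi_x\Bigr|\leq2s^{-2}\sqrt M\,\Bigl(\sum_{x\in Q}f_{B_Q}^2\varphi_x^2\Bigr)^{1/2}=O(s^{-2})\sqrt{\pi(Q)}\,\Bigl(\sum_{x\in Q}\chi_x^2\Bigr)^{1/2}.
\]
The sum of these bounds over $Q$ is $O(s^{-2}\sqrt{S\Dv})$, which proves the claim.
\end{proof}

We can now verify \eqref{eq:goal}. Denote its left side by $\Omega$. Expanding $\pi_B=(g_x\sqrt{q_x(B)}+r_{xB})^2$ gives
\[
\sum_{B\ni x}\pi_Ba_{xB}=\pi(x)m_x+2T_x+\sum_{B\ni x}a_{xB}r_{xB}^2.
\]
In the Taylor expansion of $L_B(z+\theta\sigma)$, the terms of order at least $3$ sum to at most $\theta^3S^3$. Therefore
\begin{align*}
\Omega\leq{}&\theta\sum_x\sigma_x\bigl(\pi(x)m_x+2T_x\bigr)+2\theta\Dv\\
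&+\theta^2\sum_B\pi_B\sum_{\{x,y\}\subseteq B}\partial_x\partial_yF_B(z)\,\sigma_x\sigma_y-\frac{\theta^2}s\pi(Z\cup A)+\theta^3S^3.
\end{align*}
In the two sums, the terms that involve a forced variable total at most
\[
-\theta^2S^2\pi(Z)+4\theta\sqrt{\pi(Z)\Dv}+\theta^2S\pi(Z)\leq\frac{8\Dv}{S^2}.
\]
By Claim~\ref{claim:main} and the inequality of arithmetic and geometric means,
\[
2\theta\Bigl|\sum_{x\in A}\sigma_xT_x\Bigr|\leq\frac{\Dv}{2s}+O\Bigl(\frac{\theta^2S}{s^3}\Bigr)+\theta^2s^2\,\Xi.
\]
The last term here and the remaining terms of the two sums add up to $\theta^2\sum_B\pi_B\Lambda_B$, by \eqref{eq:Lambda}. This is at most $2\theta^2s^3$ by Lemma~\ref{lemma:local} and \eqref{eq:close}. Using Claim~\ref{claim:mass}, we conclude that
\[
\Omega\leq\frac{\Dv}s+\theta^2\Bigl(2s^3+1+O\Bigl(\frac S{s^3}\Bigr)-\frac S{2s^2}\Bigr)\leq\frac{\Dv}s-2\theta^2.
\]
This is \eqref{eq:goal}. It proves Proposition~\ref{prop:step}, and hence Theorems~\ref{theo:bal} and~\ref{theo:main}. \qed

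\begin{thebibliography}{99}

\bibitem{AS} N.~Alon and J.~H.~Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{BBBO} A.~Balliu, T.~Boudier, S.~Brandt, and D.~Olivetti, \emph{Tight lower bounds in the Supported LOCAL model}, PODC 2024; arXiv:2405.00825.

\bibitem{BKK} A.~Balliu, J.~H.~Korhonen, F.~Kuhn, et al., \emph{Sinkless orientation made simple}, SOSA 2023; arXiv:2108.02655.

\bibitem{Bansal} N.~Bansal, \emph{Constructive algorithms for discrepancy minimization}, FOCS 2010.

\bibitem{Beck} J.~Beck, \emph{An algorithmic approach to the Lov\'asz Local Lemma.~I}, Random Structures Algorithms \textbf{2} (1991), 343--365.

\bibitem{Ber} A.~Bernshteyn, \emph{Distributed algorithms, the Lov\'asz Local Lemma, and descriptive combinatorics}, Invent. Math. \textbf{233} (2023), 495--542.

\bibitem{BFH} S.~Brandt, O.~Fischer, J.~Hirvonen, B.~Keller, T.~Lempi\"ainen, J.~Rybicki, J.~Suomela, and J.~Uitto, \emph{A lower bound for the distributed Lov\'asz Local Lemma}, STOC 2016.

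\bibitem{BGR} S.~Brandt, C.~Grunau, and V.~Rozho\v{n}, \emph{The randomized local computation complexity of the Lov\'asz Local Lemma}, PODC 2021; arXiv:2103.16251.

\bibitem{CHLPU} Y.-J.~Chang, Q.~He, W.~Li, S.~Pettie, and J.~Uitto, \emph{Distributed edge coloring and a special case of the constructive Lov\'asz Local Lemma}, ACM Trans. Algorithms \textbf{16} (2020).

\bibitem{CKP} Y.-J.~Chang, T.~Kopelowitz, and S.~Pettie, \emph{An exponential separation between randomized and deterministic complexity in the LOCAL model}, SIAM J. Comput. \textbf{48} (2019), 122--143.

\bibitem{CP} Y.-J.~Chang and S.~Pettie, \emph{A time hierarchy theorem for the LOCAL model}, SIAM J. Comput. \textbf{48} (2019), 33--69.

\bibitem{EL} P.~Erd\H{o}s and L.~Lov\'asz, \emph{Problems and results on 3-chromatic hypergraphs and some related questions}, in: Infinite and Finite Sets, North-Holland, 1975, 609--627.

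\bibitem{FG} M.~Fischer and M.~Ghaffari, \emph{Sublogarithmic distributed algorithms for Lov\'asz Local Lemma, and the complexity hierarchy}, DISC 2017.

\bibitem{FGHMN} M.~Flin, M.~Ghaffari, M.~M.~Halld\'orsson, Y.~Maus, and A.~Nolin, \emph{LOCAL LLL in $\operatorname{poly}(\log\log n)$ rounds}, arXiv:2610.17133, 2026.

\bibitem{FHSS} K.-T.~Foerster, J.~Hirvonen, S.~Schmid, and J.~Suomela, \emph{On the power of preprocessing in decentralized network optimization}, INFOCOM 2019; arXiv:1812.00854.

\bibitem{GG} M.~Ghaffari and C.~Grunau, \emph{Near-optimal deterministic network decomposition and ruling set, and improved MIS}, FOCS 2024.

\bibitem{GHMN} M.~Ghaffari, M.~M.~Halld\'orsson, Y.~Maus, and A.~Nolin, \emph{Robust shattering arguments}, arXiv:2606.27847, 2026.

\bibitem{GHK} M.~Ghaffari, D.~G.~Harris, and F.~Kuhn, \emph{On derandomizing local distributed algorithms}, FOCS 2018.

\bibitem{GS} M.~Ghaffari and H.-H.~Su, \emph{Distributed degree splitting, edge coloring, and orientations}, SODA 2017.

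\bibitem{Kat} T.~Kathuria, \emph{A walk from free probability to matrix discrepancy III: Higher rank Kadison--Singer and spectrally thin trees}, arXiv:2609.21279, 2026.

\bibitem{Linial} N.~Linial, \emph{Locality in distributed graph algorithms}, SIAM J. Comput. \textbf{21} (1992), 193--201.

\bibitem{LS} N.~Linial and M.~Saks, \emph{Low diameter graph decompositions}, Combinatorica \textbf{13} (1993), 441--454.

\bibitem{LM} S.~Lovett and R.~Meka, \emph{Constructive discrepancy minimization by walking on the edges}, SIAM J. Comput. \textbf{44} (2015), 1573--1582.

\bibitem{MT} R.~A.~Moser and G.~Tardos, \emph{A constructive proof of the general Lov\'asz Local Lemma}, J. ACM \textbf{57} (2010).

\bibitem{NS} M.~Naor and L.~Stockmeyer, \emph{What can be computed locally?}, SIAM J. Comput. \textbf{24} (1995), 1259--1277.

\bibitem{PV} L.~Pesenti and A.~Vladu, \emph{Discrepancy minimization via regularization}, SODA 2023.

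\bibitem{RG} V.~Rozho\v{n} and M.~Ghaffari, \emph{Polylogarithmic-time deterministic network decomposition and distributed derandomization}, STOC 2020.

\bibitem{SS} S.~Schmid and J.~Suomela, \emph{Exploiting locality in distributed SDN control}, HotSDN 2013.

\end{thebibliography}

\end{document}
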